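\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\norm}[2][]{\lVert #2\rVert_{#1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dv}{\operatorname{div}}

\title{The Sharp Growth Rate in a Bourgain--Brezis Sum-Space Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bourgain and Brezis asked whether a mean-zero function on $\T^N$ is bounded in $H^{1/2}+W^{1,1}$ by the norm of its gradient in $H^{-1/2}+L^1$. Zhang recently showed that it is not. His examples give a ratio of order $(\log\Lambda)^{1/4}$ at frequencies up to $\Lambda$, and he left open whether this exponent is optimal. We prove that, for every $N\geq2$, the best constant for trigonometric polynomials of degree $\Lambda$ has exact order
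$$
 (\log\Lambda)^{1/3}.
$$
If $H^{1/2}$ is replaced by $B^{1/2}_{2,q}$, $1\leq q\leq\infty$, the exact order is $(\log\Lambda)^{2/(3q)}$. In particular, the estimate of Bourgain and Brezis is true with $B^{1/2}_{2,\infty}$ and false with every $B^{1/2}_{2,q}$, $q<\infty$. The lower bound uses sheets that are repeatedly broken into smaller sheets. The upper bound follows from a decomposition of Calder\'on--Zygmund type, proved by a stopping time whose cubes are counted along lines.
\end{abstract}

\section{Introduction}

\subsection{The problem of Bourgain and Brezis}

Let $N\geq2$. Bourgain and Brezis \cite{BB03} proved that every mean-zero $f\in L^N(\T^N)$ is the divergence of a field in $L^\infty\cap W^{1,N}$. By duality, a mean-zero function $\varphi$ is bounded in $L^{N/(N-1)}$ by the norm of $\nabla\varphi$ in $H^{-1/2}+L^1$. This controls the phase of a circle-valued map $e^{i\varphi}$ in terms of the $H^{1/2}$ seminorm of the map. The phase is in fact controlled in the smaller space $H^{1/2}+W^{1,1}$ \cite{BB03,BBM04}, and this suggested the linear inequality
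\begin{equation}
 \norm[H^{1/2}+W^{1,1}]{\varphi-\av\varphi}\leq C_N\norm[H^{-1/2}+L^1]{\nabla\varphi}.
 \tag{OP}\label{eq:OP}
\end{equation}
It was proposed in \cite[(1.16)]{BB03} and is Open Problem~7.1 of \cite{Brezis}.

Zhang \cite{Zhang} disproved \eqref{eq:OP}. He constructed smooth functions $\Phi_K$ for which the right side is bounded and the left side is at least $cK^{1/4}-C$. Up to a negligible tail, the frequencies of $\Phi_K$ have size at most $e^{O(K)}$. Two questions remain: how badly does \eqref{eq:OP} fail, and what is true in its place? We answer both.

\subsection{The optimal constant and the main results}

We take $\T^N=\R^N/\Z^N$, and all functions are real valued. For $k\geq0$ let $\Pi_k$ be the Fourier projection onto $\{2^k\leq1+|\xi|<2^{k+1}\}$, and put
$$
 \norm[B^s_{2,q}]{h}=\bigl\lVert(2^{ks}\norm[2]{\Pi_kh})_{k\geq0}\bigr\rVert_{\ell^q}.
$$
Thus $B^s_{2,2}=H^s$. The norm of $u$ in $X+Y$ is the infimum of $\norm[X]{u_0}+\norm[Y]{u_1}$ over $u=u_0+u_1$. For an integer $\Lambda\geq2$ define
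$$
 \Gamma_{N,q}(\Lambda)=\sup_\varphi
 \frac{\norm[B^{1/2}_{2,q}+W^{1,1}]{\varphi}}{\norm[H^{-1/2}+L^1]{\nabla\varphi}},
$$
where $\varphi$ runs over the nonzero mean-zero trigonometric polynomials of degree at most $\Lambda$ in each variable. Zhang's theorem gives $\Gamma_{N,2}(\Lambda)\gtrsim(\log\Lambda)^{1/4}$. Summing over dyadic frequency blocks gives $\Gamma_{N,2}(\Lambda)\lesssim\log\Lambda$.

\begin{theorem}[Sharp growth rate]\label{thm:main}
There are an absolute constant $c>0$ and constants $C_N$ such that, for all $N\geq2$, $1\leq q\leq\infty$ and $\Lambda\geq2$,
$$
 c\,(\log\Lambda)^{2/(3q)}\leq\Gamma_{N,q}(\Lambda)\leq C_N(\log\Lambda)^{2/(3q)}.
$$
In particular, the best constant in \eqref{eq:OP} for polynomials of degree $\Lambda$ has order $(\log\Lambda)^{1/3}$.
\end{theorem}

For $q=\infty$ no restriction on the frequencies is needed.

\begin{theorem}[Endpoint estimate]\label{thm:endpoint}
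Every distribution $\varphi$ on $\T^N$, $N\geq2$, with $\nabla\varphi\in H^{-1/2}+L^1$ satisfies
$$
 \norm[B^{1/2}_{2,\infty}+W^{1,1}]{\varphi-\av\varphi}\leq C_N\norm[H^{-1/2}+L^1]{\nabla\varphi}.
$$
This is false if $B^{1/2}_{2,\infty}$ is replaced by $B^{1/2}_{2,q}$ with $q<\infty$.
\end{theorem}

Both upper bounds come from the following decomposition. We write $|Dw|(\T^N)$ for the total variation of $w$.

\begin{theorem}[Decomposition at height $\lambda$]\label{thm:CZ}
Let $N\geq2$, let $\varphi,F_0,F_1$ be smooth on $\T^N$ with $\nabla\varphi=F_0+F_1$, and let $\lambda>0$. Then $\varphi-\av\varphi=w+h$, where $w,h$ have mean zero and
\begin{gather}
 |Dw|(\T^N)\leq C_N\bigl(\lambda+\norm[1]{F_1}+\lambda^{-1}\norm[H^{-1/2}]{F_0}^2\bigr),\label{eq:CZw}\\
 2^k\norm[2]{\Pi_kh}^2\leq C_N\lambda\norm[1]{F_1}+\sigma_k\quad(k\geq0),\qquad
 \sum_k\sigma_k\leq C_N\norm[H^{-1/2}]{F_0}^2,\label{eq:CZh}
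\end{gather}
for some numbers $\sigma_k\geq0$.
\end{theorem}

We record two consequences. The first expresses the exponent $1/3$ without a frequency cutoff. The second concerns the divergence equation, where the question originated.

\begin{corollary}\label{cor:eps}
For $0<\epsilon<1/2$, the estimate \eqref{eq:OP} holds with $H^{1/2-\epsilon}$ in place of $H^{1/2}$, and its best constant is comparable to $\epsilon^{-1/3}$, with factors depending only on $N$.
\end{corollary}

\begin{corollary}\label{cor:div}
If $Z\in L^\infty(\T^N;\R^N)$ and $f=\dv Z\in B^{-1/2}_{2,1}$, then $f=\dv Y$ with
$$
 \norm[\infty]{Y}+\norm[H^{1/2}]{Y}\leq C_N\bigl(\norm[\infty]{Z}+\norm[B^{-1/2}_{2,1}]{f}\bigr).
$$
\end{corollary}

\subsection{Relation to earlier work}

The closest work is \cite{Zhang}. From it we take the idea of applying the Hodge projection to a measure normal to a sheet, together with the cancellation that keeps the divergence-free part small in $H^{-1/2}$. Zhang varies the weight on one fixed sheet. We keep the weight constant and change the sheet from scale to scale.

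Estimates such as \eqref{eq:OP} are instances of $K$-closedness for the space of gradients. Bourgain \cite{Bourgain} proved $K$-closedness in the couple $(L^1,L^p)$ by a Calder\'on--Zygmund argument. Curc\u{a} \cite{Curca} asks about the couple $(L^1,H^{-N/2})$, which we do not treat. Cohen, Dahmen, Daubechies and DeVore \cite{CDDD} interpolate $BV$ with Besov spaces outside a critical range of parameters, and $H^{1/2}$ lies on the edge of that range.

\paragraph{Ingredients of the upper bound.}
Several of our tools are known. The X-ray transform gains half a derivative in $L^2$ \cite{Natterer}. Counting intervals on lines to bound, over all scales, the failure of a set to be monotone is due to Cheeger, Kleiner and Naor \cite{CKN}; see also \cite{NY}. Stopping times produce $BV$ approximants in the theory of $\varepsilon$-approximability \cite{HR}. Reducing dyadic increments modulo a period is familiar from lifting theory \cite{BBM00}, and averaging over translated grids goes back to \cite{GJ}. What is new is a way to count along lines when the gradient is not a measure (Proposition~\ref{prop:marks}), and a stopping time whose cost does not depend on the sizes of the jumps it follows (Proposition~\ref{prop:packing} and Lemma~\ref{lem:jumps}).

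Section~\ref{sec:idea} explains the exponent, and Section~\ref{sec:lower} proves the lower bound. Sections~\ref{sec:lines}--\ref{sec:construction} prove Theorem~\ref{thm:CZ}. The remaining statements are deduced in Section~\ref{sec:completion}.

\section{The mechanism behind the exponent}\label{sec:idea}

This section is heuristic and is not used in the proofs. Let $K$ be the number of dyadic scales available.

\subsection{Breaking a sheet}

Take horizontal segments of total length $n$ in the plane, each carrying a unit normal jump. Keep them flat for $L$ scales, then break each into short parallel pieces of the same total length. Do this $n$ times, so that $K=nL$. The resulting vector measure has mass $n$. It has appreciable curl only at the breaks, and each break contributes $n$ to the squared $H^{-1/2}$ norm of its divergence-free part. So the right side of \eqref{eq:OP} has size $n$.

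A scalar decomposition has two options. It can put the jumps in $W^{1,1}$; then it must close up all the segments at every break, at cost $n^2$. Or it can leave them in $H^{1/2}$, at cost $(nK)^{1/2}$. For $K=n^3$ both costs equal $n^2$, and the ratio is $K^{1/3}$.

\subsection{Following the large jumps}

Suppose now that $F_0$ and $F_1$ have norm one. Jumps smaller than $\lambda$ contribute at most $\lambda$ per scale to the squared $H^{1/2}$ norm, so they cost $(\lambda K)^{1/2}$. Larger jumps are followed by a piecewise constant function, which is corrected whenever a jump changes by about $\lambda$. Such a change uses either mass $\lambda$ from $F_1$ or energy $\lambda^2$ from $F_0$, per unit area. The corrections therefore have total area $\lambda^{-2}$ and total variation $\lambda^{-1}$. The two costs agree at $\lambda=K^{-1/3}$.

\section{Broken sheets and the lower bound}\label{sec:lower}

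Implicit constants in this section are absolute. We first work on $\T^2$, with coordinates $z=(x,t)$ and $e_t=(0,1)$.

\subsection{Definition of the measure}

Let $n\geq1$ and $L\geq14$ be integers, and put $s_k=2^{-kL}/n$. We define families $\mathcal S_0,\dots,\mathcal S_n$ of squares, those in $\mathcal S_k$ having side $s_k$. The family $\mathcal S_0$ is the tiling of $\T^2$ by $n^2$ squares. If $S\in\mathcal S_k$ has center $z_S=(x_S,t_S)$, let $I_S$ be the horizontal segment of length $s_k/16$ centered at $z_S$. The \emph{children} of $S$ are the $2^L$ squares of side $s_{k+1}$ that tile the rectangle of width $s_k/16$ and height $16s_{k+1}$ centered at $z_S$. The children of all $S\in\mathcal S_k$ form $\mathcal S_{k+1}$, so $\#\mathcal S_k=n/s_k$. Put
$$
 \mu_k=16\sum_{S\in\mathcal S_k}\mathcal H^1|_{I_S}.
$$
Each $\mu_k$ has mass $n$ and is $1/n$-periodic in both variables.

\begin{lemma}[Small curl]\label{lem:curl}
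We have $\sum_{\xi\neq0}\xi_1^2|\xi|^{-3}|\widehat\mu_n(\xi)|^2\lesssim n^2$.
\end{lemma}

\begin{proof}
Let $\phi$ be a fixed smooth probability density supported in the unit disc, and let $\phi_r=r^{-2}\phi(\cdot/r)$. Nonzero frequencies of $\mu_n$ satisfy $|\xi|\geq n$. By Plancherel's theorem, the sum is at most a constant times
\begin{equation}
 \int_0^{s_0}r^3\norm[2]{\phi_r*\partial_x\mu_n}^2\,\frac{\mathrm dr}r.\label{eq:curlint}
\end{equation}
Let $r\leq s_k$. The distribution $\partial_x\mu_k$ is a sum of $2n/s_k$ point masses $\pm16$, and a disc of radius $r$ contains boundedly many of them. Hence
$$
 r^3\norm[2]{\phi_r*\partial_x\mu_k}^2\lesssim nr/s_k.
$$
Suppose also that $k<n$ and $r\geq s_{k+1}$. The measures $\mu_k$ and $\mu_n$ give the same mass to each column of $16$ children of a square in $\mathcal S_k$. They are carried by these columns, which have diameter at most $17s_{k+1}$. Therefore
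$$
 |\phi_r*\partial_x(\mu_n-\mu_k)(z)|\lesssim s_{k+1}r^{-4}\mu_k(B(z,18r)).
$$
The function $z\mapsto\mu_k(B(z,18r))$ is $O(r)$ and has integral $O(nr^2)$. This gives
$$
 r^3\norm[2]{\phi_r*\partial_x(\mu_n-\mu_k)}^2\lesssim n(s_{k+1}/r)^2.
$$
So each of the intervals $[s_{k+1},s_k]$ and $(0,s_n]$ contributes $O(n)$ to \eqref{eq:curlint}.
\end{proof}

\subsection{A test field}

\begin{lemma}\label{lem:test}
There are a smooth function $\zeta\geq0$ and a smooth field $Z$ with $\dv Z=\partial_t\zeta$ and $\norm[\infty]Z\lesssim1$, such that $\zeta\geq n$ on the $s_n$-neighborhood of $\operatorname{supp}\mu_n$, and
\begin{equation}
 \norm[B^{1/2}_{2,q'}]{\zeta}\lesssim n^{3/2}(nL)^{-1/q}
 \qquad(1\leq q\leq\infty,\ \ 1/q+1/q'=1).\label{eq:zeta}
\end{equation}
\end{lemma}

\begin{proof}
Let $S\in\mathcal S_k$ with $k<n$. For $4\leq i\leq L-4$ put $r=2^{-i}s_k$. Choose a smooth $0\leq\eta_{S,i}\leq1$ which equals one on the $r$-neighborhood of $I_S$, vanishes outside the $2r$-neighborhood, and has gradient $O(1/r)$. Let $\zeta_S$ be the average of these $L-7$ functions. Then $\zeta_S$ is supported in $B(z_S,s_k/4)$, and $\zeta_S=1$ on the $s_{k+1}$-neighborhood of the children of $S$. Put $\zeta=\sum_S\zeta_S$. Each of the $n$ generations contributes one on the $s_n$-neighborhood of $\operatorname{supp}\mu_n$.

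Fix $\theta\in C_c^\infty(B(0,1/2))$ equal to one on $B(0,1/4)$, and set
$$
 \psi_S(z)=(x-x_S)\,\theta\bigl((z-z_S)/s_k\bigr),\qquad
 Z_S=\zeta_Se_t-(-\partial_t\psi_S,\partial_x\psi_S).
$$
The field $Z_S$ is uniformly bounded, is supported in $S$, vanishes on the children of $S$, and has divergence $\partial_t\zeta_S$. At most one $Z_S$ is nonzero at any point, so $Z=\sum_SZ_S$ has the required properties.

For fixed $k$ and $i$, the function $\eta=\sum_{S\in\mathcal S_k}\eta_{S,i}$ satisfies $\norm[2]\eta^2\lesssim nr$ and $\norm[2]{\nabla\eta}^2\lesssim n/r$. Hence
$$
 2^{m/2}\norm[2]{\Pi_m\eta}\lesssim\sqrt n\,\min\bigl(2^mr,(2^mr)^{-1}\bigr)^{1/2}.
$$
There are at most $nL$ pairs $(k,i)$, and the corresponding numbers $nr$ are distinct powers of two. Young's inequality for sequences bounds the left side of \eqref{eq:zeta} by $C\sqrt n\,(nL)^{1/q'}/L$, as claimed.
\end{proof}

\subsection{Proof of the lower bound in Theorem \ref{thm:main}}

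The function $\cos2\pi x_1$ shows that $\Gamma_{N,q}(\Lambda)\geq c$, so we may assume that $\Lambda$ exceeds a large absolute constant. Put
$$
 K=\lfloor\tfrac12\log_2\Lambda\rfloor,\qquad n=\lfloor K^{2/(3q)}\rfloor,\qquad L=\lfloor K/n\rfloor.
$$
Then $L\geq K^{1/3}-1$, $K/2\leq nL\leq K$, and $\Lambda s_n\geq\Lambda^{1/2}/K$. In particular, the product Fej\'er kernel of degree $\Lambda$ has at least half of its mass in $B(0,s_n)$. Let $\mu$ be the convolution of $\mu_n$ with this kernel, and define
$$
 \varphi=\Delta^{-1}\partial_t\mu,\qquad F_1=\mu e_t,\qquad F_0=\nabla\varphi-F_1.
$$
Then $\norm[1]{F_1}=n$ and $|\widehat F_0(0)|=n$. For $\xi\ne0$ we have $|\widehat F_0(\xi)|=|\xi_1||\widehat\mu(\xi)|/|\xi|$. Lemma~\ref{lem:curl} gives $\norm[H^{-1/2}]{F_0}\lesssim n$, and so
\begin{equation}
 \norm[H^{-1/2}+L^1]{\nabla\varphi}\lesssim n.\label{eq:ambient}
\end{equation}
By Lemma~\ref{lem:test}, using \eqref{eq:zeta} with exponent $2$,
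$$
 \int\zeta\,\partial_t\varphi=\int\zeta\mu+\int\zeta e_t\cdot F_0\geq\frac{n^2}2-\frac{Cn^2}{\sqrt L}\geq\frac{n^2}4.
$$
On the other hand, $n^{3/2}(nL)^{-1/q}\leq2$. For any decomposition $\varphi=w+h$, it follows that
$$
 \int\zeta\,\partial_t\varphi=\int Z\cdot\nabla w-\int h\,\partial_t\zeta
 \lesssim\norm[1]{\nabla w}+\norm[B^{1/2}_{2,q}]h.
$$
Thus $\norm[B^{1/2}_{2,q}+W^{1,1}]\varphi\gtrsim n^2$. With \eqref{eq:ambient}, this gives $\Gamma_{2,q}(\Lambda)\gtrsim n\gtrsim(\log\Lambda)^{2/(3q)}$.

For $N>2$ regard $\varphi$ as a function of the first two variables, as in \cite{Zhang}. Then \eqref{eq:ambient} persists. Integration in the other variables is a contraction on $B^{1/2}_{2,q}$ and on $W^{1,1}$, so the lower bound persists too.\qed

\section{Integration along lines}\label{sec:lines}

\subsection{Normalizations}

We turn to Theorem~\ref{thm:CZ}. From now on implicit constants depend only on $N$. Dividing $\varphi,F_0,F_1$ by $\lambda$, we may assume that $\lambda=1$. Put
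$$
 \Sigma=1+\norm[1]{F_1}+\norm[H^{-1/2}]{F_0}^2,
$$
and regard all functions as periodic functions on $\R^N$. Fix an integer $A>8\sqrt N$ with
\begin{equation}
 (1-8\sqrt N/A)^N\geq0.9,\label{eq:A}
\end{equation}
and let $\Omega=[-3A,3A]^N$. Cubes are half-open. A cube $Q$ has side $s_Q$ and center $c_Q$, and $\av g_Q$ is the mean of $g$ over $Q$.

Let $\mathrm d\ell$ be the motion-invariant measure on lines. The lines meeting a ball of radius $\rho$ have measure $c_N\rho^{N-1}$, and $\int\!\int_\ell g\dd\mathcal H^1\dd\ell=c_N'\int g$. We also use the Blaschke--Petkantschin formula \cite[Section~7.2]{SW}: for a pair $x,y$ spanning the line $\ell$,
\begin{equation}
 \mathrm dx\dd y=c_N''\,|x-y|^{N-1}\dd\mathcal H^1(x)\dd\mathcal H^1(y)\dd\ell.\label{eq:BP}
\end{equation}
Null sets of lines and of pairs are ignored. For a vector field $G$ we write
$$
 G[x,y]=\int_0^1G(x+t(y-x))\cdot(y-x)\dd t.
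$$

\subsection{An X-ray estimate}

\begin{lemma}\label{lem:xray}
Let $G=\sum_RG_R$ be a bounded, uniformly convergent sum over dyadic cubes $R$ in a bounded set. Suppose that $G_R$ is supported in $R$, has mean zero, and satisfies $|G_R|\leq a_R/s_R$. Then, for $\rho>0$,
$$
 \iint_{|x-y|\leq\rho}|G[x,y]|^2\dd x\dd y\lesssim\rho^{N+1}\sum_Rs_R^{N-1}a_R^2.
$$
\end{lemma}

\begin{proof}
For $t>0$ and $e\in S^{N-1}$, Plancherel's theorem gives
$$
 \int|G[x,x+te]|^2\dd x\lesssim\int|\widehat G(\xi)|^2\min(t,|e\cdot\xi|^{-1})^2\dd\xi.
$$
The set of $e$ with $|e\cdot\xi|\leq u|\xi|$ has measure $O(u)$, because $N\geq2$. So the integral of the squared minimum over $e$ is $O(t/|\xi|)$. In polar coordinates, the left side of the lemma is therefore at most $C\rho^{N+1}\norm[\dot H^{-1/2}]G^2$. For a test function $g$,
$$
 \Bigl|\int G\cdot g\Bigr|^2\leq\sum_Rs_R^{N-1}a_R^2\;\sum_Rs_R^{-1}\int_R|g-\av g_R|^2.
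$$
The last sum is at most $C\iint|g(x)-g(y)|^2|x-y|^{-N-1}\dd x\dd y$, which is a multiple of $\norm[\dot H^{1/2}]g^2$. The lemma follows by duality.
\end{proof}

\subsection{Marked points}

We now mark finitely many points on each line. Away from the marks, $\nabla\varphi$ can be replaced by a field whose line integrals are small on average in every small ball.

\begin{proposition}[Marks]\label{prop:marks}
Let $0<\varepsilon<1$. There are finite sets $M_\ell\subset\ell$, depending measurably on $\ell$, and bounded vector fields $G_r$, $r\in\{1,\frac12,\frac14,\dots\}$, with the following properties.
\begin{enumerate}
\item[(a)] $\int\#M_\ell\dd\ell\lesssim\varepsilon^{-2}\Sigma$.
\item[(b)] If a segment $[x,y]\subset\ell\cap\Omega$ misses $M_\ell$ and $|x-y|>\sqrt N\,r$, then
$$
 |\varphi(y)-\varphi(x)-G_r[x,y]|\leq\tfrac12.
$$
\item[(c)] For every $r$ and every ball $B$, of any radius $\rho$,
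$$
 |B|^{-2}\iint_{B\times B}|G_r[x,y]|^2\dd x\dd y\lesssim\varepsilon^2(1+\rho/r)^2.
$$
\end{enumerate}
\end{proposition}

\begin{proof}
Consider a translate of the grid of dyadic cubes of side at most one. For a cube $R$ of this grid put
$$
 a_R=s_R\max_{R'}|\av{F_0}_{R'}|,\qquad
 \Delta_R=\sum_{R'}\bigl(\av{F_0}_{R'}-\av{F_0}_R\bigr)1_{R'},
$$
where $R'$ runs over the children of $R$. Then $|\av{F_0}_R|\leq a_R/s_R$ and $|\Delta_R|\leq2a_R/s_R$. The normalized indicator of a cube of side $2^{-k}$ has Fourier transform $O(\min(1,2^k/|\xi|))$. Hence the mean over all translations of $\sum_Rs_R^{N-1}a_R^2$, summed over one period, is at most
$$
 C\sum_\xi|\widehat F_0(\xi)|^2\sum_{k\geq0}2^{-k}\min(1,2^k/|\xi|)^2\lesssim\norm[H^{-1/2}]{F_0}^2.
$$
Fix a translation for which the sum does not exceed its mean.

We \emph{select} cubes, proceeding from small to large. Let $\mathcal F(Q)$ consist of the cubes $R\subset Q$ that lie in no selected cube $Q'\subsetneq Q$. Select $Q$ if
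$$
 \sum_{R\in\mathcal F(Q)}s_R^{N-1}a_R^2>\varepsilon^2s_Q^{N-1}.
$$
Since $a_R\leq s_R\norm[\infty]{F_0}$, no sufficiently small cube can satisfy this condition, so the recursion has a starting point. The families $\mathcal F(Q)$ of distinct selected cubes are disjoint. Thus the selected cubes meeting $\Omega$ satisfy $\sum s_Q^{N-1}\lesssim\varepsilon^{-2}\norm[H^{-1/2}]{F_0}^2$.

On each line $\ell$, mark the points where it meets the boundary of one of these cubes. In addition, run along $\ell\cap\Omega$ and put a mark each time the integral of $|F_1|$ reaches a new positive multiple of $1/2$. The resulting sets $M_\ell$ satisfy (a).

Define $G_r$ on the cubes $Q$ of side $r$. If $Q$ is selected, let $G_r=0$ on $Q$. Otherwise let
$$
 G_r=\av{F_0}_Q+\sum_{R\in\mathcal F(Q)}\Delta_R\quad\text{on }Q.
$$
Then $G_r=F_0$ outside the selected cubes of side at most $r$. A segment as in (b) cannot meet such a cube, since it would cross its boundary. Moreover, $|F_1|$ has integral at most $1/2$ along the segment. This proves (b).

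For (c), let $s$ be the largest power of two not exceeding $\min(\rho,r)$. Let $R$ be one of the $O((\rho/s)^N)$ cubes of side $s$ meeting $B$, and let $Q\supset R$ have side $r$. If $Q$ is selected, then $G_r=0$ on $R$. Suppose it is not. Every cube $U\in\mathcal F(Q)$ is then unselected, and so $a_U\leq\varepsilon$. If $R\notin\mathcal F(Q)$, then on $R$ the field $G_r$ equals the mean of $F_0$ over a maximal selected cube in $Q$. The parent of that cube is in $\mathcal F(Q)$, so $|G_r|\leq\varepsilon/s$ on $R$. If $R\in\mathcal F(Q)$, then on $R$
$$
 G_r=\av{F_0}_R+\sum_{U\in\mathcal F(R)}\Delta_U,\qquad
 |\av{F_0}_R|\leq\frac\varepsilon s,\qquad
 \sum_{U\in\mathcal F(R)}s_U^{N-1}a_U^2\leq\varepsilon^2s^{N-1}.
$$
Hence, on $B$, the field $G_r$ is the sum of a field bounded by $\varepsilon/s$ and a field to which Lemma~\ref{lem:xray} applies. The left side of (c) is at most $C\varepsilon^2((\rho/s)^2+\rho/s)$, and $\rho/s\leq2(1+\rho/r)$.
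\end{proof}

\section{The stopping time}\label{sec:stopping}

From now on, cubes belong to the $A$-adic grid translated by some $\omega\in[0,1)^N$. Cubes of generation $j\geq0$ have side $A^{-j}$, and $\widehat Q$ denotes the parent of $Q$. Put $Q_0=\omega+[0,1)^N$ and
$$
 B_Q=B(c_Q,As_Q),\qquad b_Q=B(c_Q,8\sqrt N\,s_Q).
$$
Then $B_Q$ has radius $s_{\widehat Q}$ and lies in $b_{\widehat Q}$. If $Q\subset Q_0$, the doubled ball $2B_Q$ lies in $\Omega$.

We use small constants $\tau$ and $\delta$, chosen in this order and depending only on $N$. Until they are fixed, implicit constants do not depend on them. We apply Proposition~\ref{prop:marks} with $\varepsilon=\delta^2$.

\subsection{Good cubes have at most two values}

Define the open bounded set
$$
 V(Q)=\bigl\{t\in\R:\ |\{y\in B_Q:|\varphi(y)-t|<1\}|>0.4\,|B_Q|\bigr\}.
$$
Call $Q$ \emph{good} if $|\{x\in b_Q:\varphi(x)\notin V(Q)\}|\leq\tau s_Q^N$, and \emph{bad} otherwise. We require that $\tau<0.4\,|B(0,1)|$ and $3^N\tau<1/2$. For good $Q$ the set $V(Q)$ is not empty, and we put
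$$
 v_-(Q)=\inf V(Q),\qquad v_+(Q)=\sup V(Q),\qquad m(Q)=v_+(Q)-v_-(Q).
$$
The number $m(Q)$ measures the jump of $\varphi$ near $Q$.

\begin{lemma}\label{lem:values}
Let $Q$ be good.
\begin{enumerate}
\item[(i)] Every $t\in V(Q)$ is within $2$ of $v_-(Q)$ or of $v_+(Q)$. Consequently, all $t,t'\in V(Q)$ satisfy $\dist(|t-t'|,\{0,m(Q)\})\leq4$.
\item[(ii)] If $Q'$ is a child of $Q$, every point of $V(Q')$ is within $1$ of $V(Q)$. In particular, $m(Q')\leq m(Q)+2$ when $Q'$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
The ball $B_Q$ cannot contain three disjoint sets of measure $0.4|B_Q|$. So among any three points of $V(Q)$, two are less than $2$ apart. This gives (i). If $t\in V(Q')$, the set $\{y\in B_{Q'}:|\varphi(y)-t|<1\}$ lies in $b_Q$ and has measure greater than $\tau s_Q^N$. It therefore contains a point $y$ with $\varphi(y)\in V(Q)$, which gives (ii).
\end{proof}

A \emph{gap} of a line $\ell$ is an open interval $J\subset\ell$ between two consecutive marks. For $Q\subset Q_0$ put
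$$
 \gamma(Q)=s_Q^{-N}\int\sum_{\text{gaps }J\subset\ell\cap2B_Q}|J|\dd\ell.
$$
A given gap lies in $2B_Q$ for boundedly many cubes of each generation, and only if $s_Q\gtrsim|J|$. Summing a geometric series, we obtain
\begin{equation}
 \sum_{Q\subset Q_0}s_Q^{N-1}\gamma(Q)\lesssim\int\#M_\ell\dd\ell\lesssim\varepsilon^{-2}\Sigma.\label{eq:gamma}
\end{equation}
Call a pair $(x,y)\in B_Q\times B_Q$ \emph{exceptional} if either
\begin{itemize}
\item $[x,y]$ contains no mark of its line, but $|\varphi(x)-\varphi(y)|\geq1$; or
\item $x$ or $y$ lies in a gap $J\subset2B_Q$ of the line through $x$ and $y$.
\end{itemize}

\begin{lemma}\label{lem:bad}
For $Q\subset Q_0$, the exceptional pairs have measure $O((\delta+\gamma(Q))s_Q^{2N})$. If $\delta/\tau$ is small enough, every bad cube $Q\subset Q_0$ has $\gamma(Q)>\delta$.
\end{lemma}

\begin{proof}
Pairs of the second kind have measure $O(\gamma(Q)s_Q^{2N})$ by \eqref{eq:BP}. Take a power of two $r\in(\delta s_Q/2,\delta s_Q]$. By Proposition~\ref{prop:marks}(b), a pair of the first kind has $|x-y|\leq\sqrt N\,r$ or $|G_r[x,y]|\geq1/2$. By (c), these pairs have measure $O((\delta^N+\varepsilon^2\delta^{-2})s_Q^{2N})$. This proves the first assertion.

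Let $x\in b_Q$ with $\varphi(x)\notin V(Q)$. By \eqref{eq:A}, the vectors $v$ with $|v|<(A-8\sqrt N)s_Q$ form a set of measure at least $0.9|B_Q|$, and $x\pm v\in B_Q$ for each of them. For a set of such $v$ of measure at least $0.1|B_Q|$, both $|\varphi(x+v)-\varphi(x)|$ and $|\varphi(x-v)-\varphi(x)|$ are at least $1$. For these $v$, one of the pairs $(x,x\pm v)$ is exceptional: if both segments contain marks, then $x$ lies in a gap inside $B_Q$. Integrating in $x$ gives
$$
 |\{x\in b_Q:\varphi(x)\notin V(Q)\}|\lesssim(\delta+\gamma(Q))s_Q^N,
$$
and the second assertion follows.
\end{proof}

\subsection{Roots and their packing}

We define \emph{triggers} and \emph{roots}, one generation at a time. All cubes of generation $0$ are roots. For $Q$ of a later generation, let $P(Q)$ be the smallest root strictly containing $Q$. Call $Q$ a trigger if $Q$ or $\widehat Q$ is bad, or if both are good and
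\begin{equation}
 \dist\bigl(m(Q),\{0,m(P(Q))\}\bigr)>10.\label{eq:mismatch}
\end{equation}
A cube $R$ is a root if $|c_R-c_Q|\leq2As_Q$ for some trigger $Q$ of the same generation. In particular, triggers are roots.

The children of a bad cube are roots, so $P(Q)$ is good whenever $\widehat Q$ is. Thus \eqref{eq:mismatch} makes sense. The construction is periodic. If $\varphi$ varies by less than $1$ on $B_Q$, then $Q$ is good and $m(Q)\leq3$. Hence there are no roots of large generation, and
$$
 S=\sum_{\text{roots }P\subset Q_0}s_P^{N-1}
$$
is finite.

\begin{lemma}[Bounded overlap]\label{lem:overlap}
Given $z\in\R^N$ and $t>0$, there are $O(1)$ triggers $Q$ with $z\in B_Q$ and $s_Q\leq t\leq16\sqrt N\,s_{P(Q)}$.
\end{lemma}

\begin{proof}
Let $Q,Q'$ be two such triggers with $s_{Q'}<s_Q$. The ancestor of $Q'$ in the generation of $Q$ has its center within $2As_Q$ of $c_Q$, so it is a root. Hence $s_{P(Q')}\leq s_Q$, and $t/(16\sqrt N)\leq s_Q\leq t$. Thus only boundedly many generations occur, and each contributes boundedly many cubes.
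\end{proof}

\begin{proposition}[Packing]\label{prop:packing}
The constants $\tau$ and $\delta$ can be chosen so that $S\leq C_N\Sigma$ for every $\omega$.
\end{proposition}

\begin{proof}
Let $\mathcal M$ be the set of triggers $Q\subset Q_0$ such that $Q$ and $\widehat Q$ are good and $\gamma(Q)\leq\delta$. Each trigger creates boundedly many roots. By Lemma~\ref{lem:bad} and \eqref{eq:gamma},
\begin{equation}
 S\lesssim\delta^{-1}\varepsilon^{-2}\Sigma+\sum_{Q\in\mathcal M}s_Q^{N-1}.\label{eq:S1}
\end{equation}
We estimate the last sum by counting lines.

\emph{Step 1: regular lines of a root.}
Let $P\subset Q_0$ be a good root. Put $\rho=2\sqrt N\,s_P$, and write $G^P=G_r$, where $r$ is the power of two in $(s_P/2,s_P]$. Let $\ell$ be a line meeting $B(c_P,\rho)$, and let $p$ be its point closest to $c_P$. Call $\ell$ \emph{regular} for $P$ if there are $x',y'\in\ell$, on opposite sides of $p$ and at distances between $2\rho$ and $3\rho$ from it, such that
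\begin{equation}
 \varphi(x'),\varphi(y')\in V(P),\qquad|G^P[x',y']|\leq1.\label{eq:regular}
\end{equation}
Call it \emph{irregular} otherwise. Points at these distances from $p$ lie in $b_P$. Since $P$ is good, Proposition~\ref{prop:marks}(c) shows that the pairs in $b_P\times b_P$ violating \eqref{eq:regular} have measure $O((\tau+\varepsilon^2)s_P^{2N})$. By \eqref{eq:BP}, the irregular lines of $P$ have measure $O((\tau+\varepsilon^2)s_P^{N-1})$.

\emph{Step 2: lines that detect a trigger.}
Let $Q\in\mathcal M$ and $P=P(Q)$. Choose $t_\pm\in V(Q)$ with $t_+-t_->m(Q)-1$. The pairs $(x,y)\in B_Q\times B_Q$ with $|\varphi(x)-t_-|<1$ and $|\varphi(y)-t_+|<1$ have measure at least $0.16|B_Q|^2$, and they satisfy
\begin{equation}
 |\varphi(y)-\varphi(x)-m(Q)|\leq3.\label{eq:witness}
\end{equation}
Discard the exceptional pairs and those with $|G^P[x,y]|>1$. The radius of $B_Q$ is at most $s_P$. So, by Lemma~\ref{lem:bad} and Proposition~\ref{prop:marks}(c), the remaining pairs have measure at least $0.1|B_Q|^2$ when $\delta$ is small. By \eqref{eq:BP}, the set $\mathcal L_Q$ of lines carrying a remaining pair has measure at least $cs_Q^{N-1}$.

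\emph{Step 3: a dichotomy.}
We claim that each $\ell\in\mathcal L_Q$ satisfies one of the following.
\begin{enumerate}
\item[(I)] Some gap $J$ of $\ell$ has an endpoint in $B_Q$ and satisfies $s_Q\leq|J|\leq16\sqrt N\,s_P$.
\item[(II)] The line $\ell$ is irregular for $P$, and $M_\ell\cap b_P$ is a nonempty subset of $B_Q$.
\end{enumerate}
Let $(x,y)$ be a remaining pair on $\ell$. Since $m(Q)>10$, we have $\varphi(y)-\varphi(x)>7$. The pair is not exceptional, so $[x,y]$ contains a mark.

Suppose that $\ell\cap b_P$ also contains a mark outside $[x,y]$. Then $x$ or $y$ lies in a gap $J\subset b_P$ with an endpoint in $[x,y]$. This gap is not contained in $2B_Q$, again because the pair is not exceptional. So (I) holds.

Suppose instead that all marks of $\ell\cap b_P$ lie in $[x,y]$. To prove (II), assume that $\ell$ is regular, and take $x',y'$ as in \eqref{eq:regular}. Since $B_Q\subset B(c_P,\rho)$, we may label them so that $x',x,y,y'$ occur in this order. The segments $[x',x]$ and $[y,y']$ have length at least $\rho$ and contain no mark. Proposition~\ref{prop:marks}(b) gives
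$$
 \bigl|(\varphi(y')-\varphi(x'))-(\varphi(y)-\varphi(x))\bigr|
 \leq1+\bigl|G^P[x',y']-G^P[x,y]\bigr|\leq3.
$$
By \eqref{eq:witness}, $\varphi(y')-\varphi(x')$ is within $6$ of $m(Q)$. By Lemma~\ref{lem:values}(i), its absolute value is within $4$ of $\{0,m(P)\}$. This contradicts \eqref{eq:mismatch}, and the claim is proved.

\emph{Step 4: summation.}
By Lemma~\ref{lem:overlap} with $t=|J|$, a given gap occurs in (I) for boundedly many $Q$. Next fix $P$ and $\ell$. By the same lemma, with $t=s_P$ and $z$ any point of $M_\ell\cap b_P$, alternative (II) holds for boundedly many $Q$ with $P(Q)=P$. Steps 1 and 2 now give
$$
 \sum_{Q\in\mathcal M}s_Q^{N-1}\lesssim\int\#M_\ell\dd\ell+(\tau+\varepsilon^2)S.
$$
Insert this in \eqref{eq:S1}. If $\tau$ and then $\delta$ are small enough, the multiple of the finite quantity $S$ is absorbed in the left side.
\end{proof}

The constants $\tau$ and $\delta$ are now fixed.

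\section{Construction of the decomposition}\label{sec:construction}

\subsection{Increments modulo the jump}

Put $\osc(R)=\av{|\varphi-\av\varphi_R|}_R$. In each cube $R$ choose a point $x_R$, periodically, so that $\Phi(R):=\varphi(x_R)$ satisfies
\begin{gather}
 |\Phi(R)-\av\varphi_R|\leq3\osc(R),\label{eq:sample1}\\
 \Phi(R)\in V(Q)\quad\text{for each good $Q$ of the same generation that equals or touches $R$}.\label{eq:sample2}
\end{gather}
Since $3^N\tau+1/3<1$ and the sets $V(Q)$ are open, the admissible points include a nonempty open set. We take the first admissible point of a fixed countable dense subset of $\T^N$. All the objects below are then Borel functions of $\omega$.

The \emph{tree} $\mathcal T(P)$ of a root $P$ consists of the cubes $Q$ for which $P$ is the smallest root containing $Q$. If $\mathcal T(P)\neq\{P\}$, all its cubes are good and
\begin{equation}
 \dist\bigl(m(Q),\{0,m(P)\}\bigr)\leq10\qquad(Q\in\mathcal T(P)).\label{eq:tree}
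\end{equation}
Put $m_P=m(P)$ if $P$ is good and $m(P)>100$, and $m_P=0$ otherwise.

Let $Q\in\mathcal T(P)\setminus\{P\}$. By \eqref{eq:sample2}, Lemma~\ref{lem:values} and \eqref{eq:tree}, the increment $\Phi(Q)-\Phi(\widehat Q)$ is within $15$ of $\{0,\pm m(P)\}$. If $m_P>0$, let $e(Q)\in\{0,\pm1\}$ be the unique number for which this increment is within $15$ of $m_Pe(Q)$. If $m_P=0$, let $e(Q)=0$. Define
$$
 d(Q)=\Phi(Q)-\Phi(\widehat Q)-m_Pe(Q),
$$
and put $d(P)=0$ for every root $P$. For cubes of positive generation, \eqref{eq:sample1} gives
\begin{equation}
 |d(Q)|\leq\min\bigl(115,|\Phi(Q)-\Phi(\widehat Q)|\bigr)\lesssim\min\bigl(1,\osc(\widehat Q)\bigr).\label{eq:d}
\end{equation}
Moreover $|d(Q)|\leq15$ in a tree with $m_P>0$. For $Q\in\mathcal T(P)$ let $n(Q)$ be the sum of $e(R)$ over $Q\subset R\subsetneq P$.

\begin{lemma}\label{lem:n}
We have $|n(Q)|\leq2$.
\end{lemma}

\begin{proof}
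We may assume that $m_P>100$. Call $Q\in\mathcal T(P)$ a \emph{wall} if $m(Q)\geq m_P-10$. Otherwise $m(Q)\leq10$, by \eqref{eq:tree}. If $\widehat Q$ is not a wall, Lemma~\ref{lem:values}(ii) shows that $Q$ is not a wall and that $|\Phi(Q)-\Phi(\widehat Q)|\leq11$, so $e(Q)=0$. Thus the walls form an initial part of any chain descending from $P$.

For a wall $Q$ let $\chi(Q)=1$ if $\Phi(Q)$ is within $2$ of $v_+(Q)$, and $\chi(Q)=0$ otherwise. Suppose that $Q$ and $\widehat Q$ are walls. By Lemma~\ref{lem:values}, each of $v_\pm(Q)$ is within $3$ of one of $v_\pm(\widehat Q)$. Since $m(Q)\geq90$, this forces $|v_\pm(Q)-v_\pm(\widehat Q)|\leq3$. So $\Phi(Q)-\Phi(\widehat Q)$ is within $7$ of $m(\widehat Q)(\chi(Q)-\chi(\widehat Q))$, whence $e(Q)=\chi(Q)-\chi(\widehat Q)$. The sum defining $n(Q)$ therefore telescopes along the walls, and it has at most one further nonzero term.
\end{proof}

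Define
$$
 h^\omega=\sum_Qd(Q)1_Q,\qquad w^\omega=\varphi-h^\omega.
$$
The series converges uniformly, by \eqref{eq:d} and the smoothness of $\varphi$.

\subsection{The total variation}

\begin{lemma}\label{lem:jumps}
We have $|Dw^\omega|(\T^N)\lesssim S$.
\end{lemma}

\begin{proof}
Put $H(Q)=\sum_{R\supset Q}d(R)$. Then
\begin{equation}
 H(Q)=H(P)-\Phi(P)+\Phi(Q)-m_Pn(Q)\qquad(Q\in\mathcal T(P)).\label{eq:H}
\end{equation}
Choose $j_1$ so large that there is no root of generation greater than $j_1$, and that $\varphi$ varies by at most $1$ on the union of two touching cubes of generation $j_1$. Then $e(Q)=0$ in all later generations. Hence $w^\omega$ is constant on each cube $R$ of generation $j_1$, with value $\Phi(R)-H(R)$.

Let $R,R'$ be cubes of generation $j_1$ with a common face $f$, and let $[w]_f$ be the difference of the two values. Let $R_j,R_j'$ be their ancestors of generation $j$, and let $j_0\geq0$ be the first generation in which these differ. Let $\nu(f)$ be the number of roots among $R_j,R_j'$ for $j_0\leq j\leq j_1$. Each such root has $f$ in its boundary, so, summing over one period,
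$$
 \sum_f\nu(f)\,\mathcal H^{N-1}(f)\leq2NS.
$$
It suffices to prove that $|[w]_f|\lesssim\nu(f)$.

Put $\Delta_j=H(R_j)-H(R_j')$ and $a=\max(j_0-1,0)$. Then $\Delta_a=0$, $|\Delta_j-\Delta_{j-1}|\leq230$, and
$$
 [w]_f=\Phi(R)-\Phi(R')-\Delta_{j_1}.
$$
Cut $\{a,\dots,j_1\}$ just before each index $j>a$ at which $R_j$ or $R_j'$ is a root. This leaves at most $\nu(f)+1$ intervals. On one such interval, $R_j$ stays in a tree $\mathcal T(P)$ and $R_j'$ stays in a tree $\mathcal T(P')$. By \eqref{eq:H},
\begin{equation}
 \Delta_j=\kappa+\Phi(R_j)-\Phi(R_j')-m_Pn(R_j)+m_{P'}n(R_j'),\label{eq:Delta}
\end{equation}
where $\kappa$ is independent of $j$, and $\kappa=0$ if $P=P'$. If the interval has more than one element, the cubes $R_j$ are good. By \eqref{eq:sample2}, Lemma~\ref{lem:values}(i) and \eqref{eq:tree}, the difference $\Phi(R_j)-\Phi(R_j')$ is then within $14$ of $\{0,\pm m(P)\}$. Lemma~\ref{lem:n} shows that $\Delta_j$ stays within $14$ of a fixed set of at most $75$ points. Since its steps are at most $230$, it varies by at most $75\cdot258$ on the interval. Therefore $|[w]_f|\lesssim\nu(f)+1$.

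It remains to show that $[w]_f=0$ when $\nu(f)=0$. In that case $j_0\geq1$, there is a single interval, and $P=P'$. By \eqref{eq:Delta},
$$
 [w]_f=m_P\bigl(n(R)-n(R')\bigr).
$$
We may assume that $m_P>100$. The sequence $\Delta_j$ starts at $0$, stays within $14$ of $m_P\Z$, and has steps at most $30$. So $|\Delta_j|\leq14$ for all $j$. Hence $|[w]_f|\leq15<m_P$, which forces $[w]_f=0$.
\end{proof}

\subsection{The Besov estimate}

\begin{lemma}\label{lem:energy}
There are numbers $\beta_j\geq0$, independent of $\omega$, with $\sum_j\beta_j\lesssim\norm[H^{-1/2}]{F_0}^2$ and
$$
 \sum_{Q\subset Q_0,\ s_Q=A^{-j}}s_Q^{N-1}d(Q)^2\lesssim\norm[1]{F_1}+\beta_j\qquad(j\geq1).
$$
\end{lemma}

\begin{proof}
Let $r=A^{1-j}$. For a vector field $F$ put
$$
 T_rF=\Bigl|\int_0^{r^2}e^{t\Delta}\dv F\dd t\Bigr|+r\,|e^{r^2\Delta}F|.
$$
Split $\varphi$ into $\varphi-e^{r^2\Delta}\varphi$ and $e^{r^2\Delta}\varphi$, and apply the Poincar\'e inequality to the second part. For cubes $R$ of side $r$ this gives $\osc(R)\lesssim\av{T_rF_0}_R+\av{T_rF_1}_R$. Now use \eqref{eq:d} and the inequality $\min(1,u+v)^2\leq2u^2+2v$. The sum in the lemma is at most
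$$
 Cr^{-1}\norm[1]{T_rF_1}+Cr^{-1}\norm[2]{T_rF_0}^2.
$$
The heat kernel bounds give $\norm[1]{T_rF_1}\lesssim r\norm[1]{F_1}$. By Plancherel's theorem,
$$
 \beta_j:=r^{-1}\norm[2]{T_rF_0}^2\lesssim\sum_\xi r^{-1}\min(r,|\xi|^{-1})^2|\widehat F_0(\xi)|^2.
$$
The sum over $j$ of the weight on the right is $O((1+|\xi|)^{-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CZ}]
Let $w$ and $h$ be the averages of $w^\omega$ and $h^\omega$ over $\omega\in\T^N$. Then $\varphi=w+h$. Lemma~\ref{lem:jumps} and Proposition~\ref{prop:packing} give $|Dw|(\T^N)\lesssim\Sigma$, which is \eqref{eq:CZw} for $\lambda=1$.

Let $\kappa_j$ be the normalized indicator of $[0,A^{-j})^N$. The cubes of generation $j$ are $y_i+\omega+[0,A^{-j})^N$, where $y_i$ runs over the $A^{jN}$ points of $A^{-j}\Z^N/\Z^N$. Let $d_i(\omega)$ be the value of $d$ on the $i$th cube. Then
$$
 h=\sum_{j\geq1}g_j*\kappa_j,\qquad g_j(y)=A^{-jN}\sum_id_i(y-y_i).
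$$
By Jensen's inequality and Lemma~\ref{lem:energy}, $\norm[2]{g_j}^2\lesssim A^{-j}(\norm[1]{F_1}+\beta_j)$. Since $|\widehat\kappa_j(\xi)|\lesssim\min(1,A^j/(1+|\xi|))$, we obtain
$$
 2^{k/2}\norm[2]{\Pi_kh}\lesssim\sum_jc_{jk}\bigl(\norm[1]{F_1}+\beta_j\bigr)^{1/2},\qquad
 c_{jk}=\min(2^kA^{-j},2^{-k}A^j)^{1/2}.
$$
The row and column sums of $(c_{jk})$ are bounded. The Cauchy--Schwarz inequality gives \eqref{eq:CZh} with $\sigma_k=C_N\sum_jc_{jk}\beta_j$. Finally, subtract from $w$ and $h$ their means.
\end{proof}

\section{Completion of the proofs}\label{sec:completion}

Let $\varphi$ be smooth and mean-zero, with $\norm[H^{-1/2}+L^1]{\nabla\varphi}=1$. We can write $\nabla\varphi=F_0+F_1$ with smooth fields and $\norm[H^{-1/2}]{F_0}+\norm[1]{F_1}\leq2$. Indeed, mollify a nearly optimal decomposition, and add to $F_1$ the resulting error, which is smooth and small in $L^1$. For $0<\lambda\leq1$, Theorem~\ref{thm:CZ} and the Poincar\'e inequality give $\varphi=w+h$ with
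\begin{equation}
 \norm[1]w+|Dw|(\T^N)\lesssim\lambda^{-1},\qquad
 2^k\norm[2]{\Pi_kh}^2\lesssim\lambda+\sigma_k,\qquad\sum_k\sigma_k\lesssim1.\label{eq:normalized}
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
Let $\varphi$ have degree at most $\Lambda$, and put $K=\log_2\Lambda$. Let $\mathcal V$ be the de la Vall\'ee Poussin operator that fixes the polynomials of degree $\Lambda$. Its kernel has $L^1$ norm at most $3^N$, and its spectrum meets $O(K)$ dyadic blocks. Then $\varphi=\mathcal Vw+\mathcal Vh$. By \eqref{eq:normalized} and H\"older's inequality,
$$
 \norm[W^{1,1}]{\mathcal Vw}+\norm[B^{1/2}_{2,q}]{\mathcal Vh}
 \lesssim\lambda^{-1}+\lambda^{1/2}K^{1/q}+K^{(1/q-1/2)_+}.
$$
Take $\lambda=K^{-2/(3q)}$. The first two terms equal $K^{2/(3q)}$, and the third is no larger because $q\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:endpoint}]
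For smooth $\varphi$, use \eqref{eq:normalized} with $\lambda=1$ and write
$$
 \varphi=w*\phi+(h*\phi+\varphi-\varphi*\phi),
$$
where $\phi$ is a sufficiently concentrated mollifier. The first term is bounded in $W^{1,1}$ and the second in $B^{1/2}_{2,\infty}$. For general mean-zero $\varphi$, the gradients of the mollifications converge in $H^{-1/2}+L^1$. By the smooth case, the mollifications form a Cauchy sequence in $B^{1/2}_{2,\infty}+W^{1,1}$, and the estimate passes to the limit. The last assertion follows from the lower bound in Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:eps}]
By \eqref{eq:normalized}, $\norm[H^{1/2-\epsilon}]h^2\lesssim\lambda/\epsilon+1$. Take $\lambda=\epsilon^{1/3}$ and argue as in the last proof. This gives the upper bound. For the lower bound let $\Lambda=\lceil2^{1/\epsilon}\rceil$. Then $\mathcal V$ is uniformly bounded on $W^{1,1}$ and from $H^{1/2-\epsilon}$ to $H^{1/2}$. So the best constant is at least $c_N\Gamma_{N,2}(\Lambda)\gtrsim\epsilon^{-1/3}$.
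\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:div}]
For smooth $\varphi$, pair $f$ with a mollification of the decomposition in Theorem~\ref{thm:endpoint} and pass to the limit. This gives
$$
 |\av{f,\varphi}|\lesssim\bigl(\norm[\infty]Z+\norm[B^{-1/2}_{2,1}]f\bigr)\norm[H^{-1/2}+L^1]{\nabla\varphi}.
$$
By the Hahn--Banach theorem, $\nabla\varphi\mapsto-\av{f,\varphi}$ extends to a functional on $H^{-1/2}+L^1$ with the same bound. This functional is given by a field $Y\in H^{1/2}\cap L^\infty$, and $\dv Y=f$.
\end{proof}

\end{document}
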